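\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\vskip 4mm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\can}{{\rm can}}
\newcommand{\ot}{\otimes}
\newcommand{\trr}{\triangleright}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title{Prime and semiprime Hopf-Galois extensions for compact quantum groups. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H$ be the Hopf algebra of a compact quantum group of Kac type, of
arbitrary dimension. We prove that every $H$-Galois extension of a semiprime
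algebra is semiprime. More generally, the prime radical of any $H$-comodule
algebra is a subcomodule, and we find the optimal bound for the corresponding
nilpotency indices. Our main result states that all $H$-Galois extensions of
prime algebras are prime if and only if $H$ has no nontrivial central
idempotent, if and only if $H$ has no nontrivial finite dimensional normal
coideal subalgebra. In particular, $H$ is prime if the quantum group is connected.
For complex group algebras, we recover Theorems of Connell, Montgomery and
Passman. No chain conditions or polynomial identities are assumed.
\end{abstract}

\section{Introduction}\label{se:1}
The group algebra of an infinite group is never semisimple. Nevertheless
Maschke's Theorem has a meaning for infinite groups, once ``semisimple'' is
replaced by ``semiprime''. The classical results are the following. In
characteristic zero, a crossed product $B*\Gamma$ of a semiprime algebra $B$ by an
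arbitrary group $\Gamma$ is semiprime. The group algebra of $\Gamma$ is prime
precisely when $\Gamma$ has no nontrivial finite normal subgroup, and in that case
$B*\Gamma$ is prime for every prime algebra $B$. These Theorems are due to Connell
\cite{Co}, Montgomery and Passman \cite{MP}, and Passman \cite{Pa}, who also treats
strongly graded rings, that is, Galois extensions for the group algebra. The
proofs use the $\Delta$-method: a count of cosets reduces the problem to elements
with finitely many conjugates, and group theory reduces it further to finite
subgroups.

For Hopf algebras, the usual source of Maschke type Theorems is an integral.
Caenepeel, Ion, Militaru and Zhu \cite{CIMZ} showed that the functor forgetting the
coaction of a Doi-Hopf module is separable exactly when a suitable total integral
exists. This settles when a splitting can be averaged in a functorial way. The
absence of nilpotent ideals is a harder matter. Already for a finite dimensional
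semisimple Hopf algebra it is the subject of a question of Cohen and Fishman
\cite{CF}, see the survey \cite{Lo}. Positive answers were given for finite groups
and their duals (\cite{FM}, \cite{CM}), and for algebras that are finite
dimensional, PI or noetherian (\cite{Li}, \cite{LM}, \cite{SV}). For infinite
dimensional Hopf algebras, there are $\Delta$-methods for enveloping algebras
\cite{BP}, and results on actions of connected Hopf algebras \cite{Ya}. We refer to
\cite{An} for a discussion of prime and semiprime Hopf algebras. The difficulty
in general is that there are no cosets to count, and no group theory to fall back
on.

In this paper we extend the classical Theorems to all complex Hopf $*$-algebras $H$
with $S^2=\id$ and a positive definite integral. These are the Hopf algebras of
compact quantum groups of Kac type. They include all complex group algebras, the
coordinate rings of complex reductive groups, and the Hopf algebras of the free
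orthogonal, unitary and permutation quantum groups $O_N^+$, $U_N^+$, $S_N^+$. The
algebras on which $H$ coacts are arbitrary: they carry no involution and satisfy
no finiteness condition.

Our first result (Theorem \ref{th:semiprime}) is that the prime radical of an
$H$-comodule algebra is a subcomodule, so that $H$-Galois extensions of semiprime
algebras are semiprime. It follows from a pigeonhole principle for tensor products
of comodules (Proposition \ref{pr:count}). The same principle shows that the
comodule subalgebra generated by a central element has polynomial growth
(Theorem \ref{th:central}).

The main result (Theorem \ref{th:prime}) is that $H$ is prime if and only if it has
no finite dimensional normal coideal subalgebra other than $\CC$, and that every
$H$-Galois extension of a prime algebra is then prime. The proof starts from two
elements $x,y$ with $xAy=0$, and builds an invariant state on an infinite tensor
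product of matrix algebras. The occurrence of $y$ far out in the tensor product
defines a central operator. A mixing argument, which replaces the count of cosets,
shows that this operator only involves the locally finite part of the adjoint
action. Polynomial growth, which replaces the group theory, provides
representations of $H$ that move the operator very little. From these we obtain a
finite dimensional normal coideal subalgebra. Maschke's Theorem for
Yetter-Drinfel'd modules enters at one essential point, see Lemma \ref{le:YD}.

In Section \ref{se:4} we apply the results to crossed products, Hopf algebra
quotients, connected quantum groups and graded algebras, and we discuss the limits
of the method.

\section{Preliminary results}\label{se:2}
We work over $\CC$. Algebras are associative with unit, ideals are two-sided, and
comodules are right comodules. We write $\Delta(a)=\sum a_{(1)}\ot a_{(2)}$ and
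$\rho(v)=\sum v_{<0>}\ot v_{<1>}$. Inner products are linear in the first variable,
projections in Hilbert spaces are orthogonal, and $\Tr$ is the unnormalized trace.
Our reference for Hopf algebras is \cite{Mo}.

\subsection{Compact quantum groups of Kac type}\label{se:2.1}
{\it In the whole paper, $H$ is a Hopf $*$-algebra with $S^2=\id$, having a
two-sided integral $\varphi\in H^*$ such that $\varphi(1)=1$ and
$\varphi(a^*a)>0$ for all $a\neq 0$.}

We need the following standard facts, see \cite{DK} and \cite[Chapter 1]{NT}.
The integral $\varphi$ is a trace. $H$ is the direct sum of its simple
subcoalgebras $C_\lambda$, and these are orthogonal for the inner product
$\lan a,b\ran=\varphi(b^*a)$. Let $L^2$ be the completion of $H$, with norm
$\|\cdot\|_2$. Left and right multiplications by elements of $H$ are bounded on
$L^2$. The left multiplications generate a von Neumann algebra $M$, with
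$H\subset M\subset L^2$, and $\varphi$ extends to a faithful normal trace on $M$.
The operator norm is denoted by $\|\cdot\|$.

Every finite dimensional comodule $V$ can be made {\it unitary}. This means that it
has an inner product such that, for an orthonormal basis with
$\rho(v_j)=\sum_i v_i\ot u_{ij}$ and matrix units $E_{ij}$, the element
$$u_V=\sum_{i,j}E_{ij}\ot u_{ij}\in\End(V)\ot H$$
is unitary. Then $S(u_{ij})=u_{ji}^*$. An operator $T\in\End(V)$ is colinear if and
only if $T\ot 1$ commutes with $u_V$, and the projection onto a subcomodule is
colinear. We often omit tensor factors equal to $1$. With this convention,
$u_{V\ot W}=u_Vu_W$ in $\End(V\ot W)\ot H$. The formula
$$\alpha(T)=u_V(T\ot 1)u_V^*$$
makes $\End(V)$ into a comodule algebra, and the embedding
$\End(V)\to\End(V\ot W)$, $T\mapsto T\ot 1$, is colinear.

Applying $S$ to the antipode identities, we find
$\sum_k u_{kj}u_{ki}^*=\delta_{ij}=\sum_k u_{jk}^*u_{ik}$. Hence
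\begin{equation}\label{eq:trace}
(\Tr\ot\id)(u_VTu_V^*)=\Tr(T)1=(\Tr\ot\id)(u_V^*Tu_V)
\end{equation}
for all $T\in\End(V)$.

A {\it left coideal} is a subspace $Y\subset H$ with $\Delta(Y)\subset H\ot Y$.
Suppose that $Y$ has a finite orthonormal basis $y_j$, and write
$\Delta(y_j)=\sum_i w_{ij}\ot y_i$. The invariance of $\varphi$ gives
$\sum_i w_{ij}^*w_{ik}=\delta_{jk}$. Since $\varphi\ot\Tr$ is a faithful trace, the
isometry
\begin{equation}\label{eq:w}
w_Y=\sum_{i,j}w_{ij}\ot E_{ij}\in H\ot\End(Y)
\end{equation}
is unitary. An arbitrary left coideal $Y$ is the sum of its intersections with the
$C_\lambda$. It follows that $H=Y\oplus Y^\perp$, where the orthogonal complement
$Y^\perp$ in $H$ is again a left coideal.

\begin{lemma}\label{le:counit}
Let $Y$ be a finite dimensional left coideal, and let $t_Y\in Y$ be defined by
$\varepsilon(y)=\lan y,t_Y\ran$ for all $y\in Y$. Then $\|t_Y\|_2^2=\dim Y$.
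\end{lemma}

\begin{proof}
We have $y_j=\sum_i w_{ij}\varepsilon(y_i)$. From $w_Yw_Y^*=1$ we obtain
$$\sum_j y_jy_j^*=\sum_i|\varepsilon(y_i)|^2\,1=\|t_Y\|_2^2\,1.$$
Now apply the trace $\varphi$.
\end{proof}

\subsection{Invariant states}\label{se:2.2}
Let $Y$ be a finite dimensional unitary comodule. A state on $\End(Y)$ has the form
$\omega(T)=\Tr(DT)$, with $D\geq 0$ of trace one. We call $\omega$
{\it invariant} if its density $D$ is colinear. In this case (\ref{eq:trace}) yields
\begin{equation}\label{eq:inv}
(\omega\ot\id)\alpha(T)=\omega(T)1.
\end{equation}
A nonzero colinear map $f$ defined on $Y$ gives an invariant state
$$\omega_f(T)=\Tr(PT)/\dim f(Y),$$
where $P$ is the projection onto $(\ker f)^\perp$.

\begin{lemma}\label{le:restrict}
The restrictions of an invariant state on $\End(V\ot W)$ to $\End(V)$ and to
$\End(W)$ are invariant.
\end{lemma}

\begin{proof}
The density $D$ commutes with $u_Vu_W$, so $u_V^*Du_V=u_WDu_W^*$. We take the
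partial traces over $W$ and over $V$. By (\ref{eq:trace}), the results are
$$u_V^*\Tr_W(D)u_V=\Tr_W(D)\ot 1,\qquad \Tr_V(D)\ot 1=u_W\Tr_V(D)u_W^*.$$
Thus the densities of both restrictions are colinear.
\end{proof}

By iteration, an invariant state on a tensor product of several comodules has an
invariant restriction to each factor. If the factor is simple, this restriction
is the normalized trace, by Schur's Lemma.

\begin{lemma}\label{le:adapted}
Let $V$ be the comodule generated by an element $x\neq 0$, and $d=\dim V$. Then $V$
can be made unitary in such a way that the projection $p$ onto $\CC x$ satisfies
$\omega(p)=1/d$ for every invariant state $\omega$ on $\End(V)$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_\lambda V_\lambda\ot N_\lambda$, where the $V_\lambda$ are
pairwise nonisomorphic simple unitary comodules and the $N_\lambda$ are vector
spaces. Since $x$ generates $V$, its component $x_\lambda$ is a tensor of rank
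$\dim N_\lambda$. We can therefore write
$x_\lambda=\sum_j v_{\lambda j}\ot n_{\lambda j}$, where the $n_{\lambda j}$ form a
basis of $N_\lambda$, and the $v_{\lambda j}$ are orthogonal with
$\|v_{\lambda j}\|^2=\dim(V_\lambda)/d$. Declare the $n_{\lambda j}$ to be
orthonormal. A colinear operator has the form $D=\bigoplus_\lambda 1\ot D_\lambda$,
and
$$\lan Dx,x\ran=\sum_\lambda\frac{\dim V_\lambda}{d}\Tr(D_\lambda)=\frac{\Tr(D)}{d}.$$
Taking $D=1$, we see that $\|x\|=1$. Then take for $D$ the density of $\omega$.
\end{proof}

We say that such an inner product is {\it adapted} to $x$.

\subsection{Hopf-Galois extensions}\label{se:2.3}
Let $A$ be an $H$-comodule algebra, with subalgebra of coinvariants $B$. The
extension $A/B$ is {\it $H$-Galois} if
$$\can:\ A\ot_BA\to A\ot H,\qquad \can(a\ot b)=\sum ab_{<0>}\ot b_{<1>}$$
is bijective. We will only use surjectivity. The map
$\can'(a\ot b)=\sum a_{<0>}b\ot a_{<1>}$ is then surjective too, since it is the
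composition of $\can$ with the bijection $a\ot h\mapsto\sum a_{<0>}\ot a_{<1>}S(h)$.
The next Lemma is well-known.

\begin{lemma}\label{le:meet}
If $A/B$ is $H$-Galois and $V\subset A$ is a nonzero subcomodule, then
$VA\cap B\neq 0$ and $AV\cap B\neq 0$.
\end{lemma}

\begin{proof}
The map $\Pi=(\id\ot\varphi)\rho$ sends every subcomodule into its intersection with
$B$. Choose a linear map $h\mapsto\sum l(h)\ot r(h)\in A\ot A$ such that
$\can'(\sum l(h)\ot r(h))=1\ot S(h)$. For $v\in V$ we have
$$\sum\Pi\bigl(v_{<0>}l(v_{<1>})\bigr)r(v_{<1>})
=\sum v_{<0>}\varphi\bigl(v_{<1>}S(v_{<2>})\bigr)=v,$$
so $\Pi(VA)\neq 0$. If we choose $l\ot r$ using $\can$ instead of $\can'$, then
$$\sum l(v_{<1>})\Pi\bigl(r(v_{<1>})v_{<0>}\bigr)
=\sum v_{<0>}\varphi\bigl(S(v_{<2>})v_{<1>}\bigr)=v,$$
so $\Pi(AV)\neq 0$.
\end{proof}

\begin{lemma}\label{le:full}
Let $A/B$ be $H$-Galois, with $B$ prime. Let $Z,V\subset A$ be nonzero
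subcomodules, and $W$ any simple comodule. Then there is a colinear map
$g:\ W\to A$ such that $Zg(W)V\neq 0$.
\end{lemma}

\begin{proof}
Let $A_W$ be the sum of the images of all colinear maps $W\to A$, and $C_W$ the
simple subcoalgebra corresponding to $W$. Take $h\in C_W$ with $\varepsilon(h)=1$,
and write $1\ot h=\can'(\sum_i a_i\ot b_i)$. Projecting onto $A\ot C_W$, we may
assume that $a_i\in A_W$. Applying $\id\ot\varepsilon$, we find $1\in A_WA$. So
$ZA_W$ is a nonzero subcomodule. By Lemma \ref{le:meet} and the primeness of $B$,
$$(AZA_W\cap B)\,B\,(VA\cap B)\neq 0.$$
Since $A_WB\subset A_W$, it follows that $ZA_WV\neq 0$.
\end{proof}

\section{Semiprimeness and primeness Theorems}\label{se:3}
\subsection{Nilpotent ideals}\label{se:3.1}
The following inequality plays the role of the pigeonhole principle. The idea of
estimating a dimension by a trace is familiar from the Hermitian proof that tensor
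products of semistable filtered vector spaces are semistable, see \cite{To}.

\begin{proposition}\label{pr:count}
Let $V$ be the comodule generated by $x\neq 0$, and $d=\dim V$. Let $W_0,\ldots,W_n$
be finite dimensional comodules, and
$$Y=W_0\ot V\ot W_1\ot V\ot\cdots\ot V\ot W_n.$$
For $1\leq m\leq n$, let $Y^{(m)}$ be the span of the elementary tensors having $x$ in
at least $m$ of the $n$ factors $V$. Then every colinear map $f$ defined on $Y$
satisfies
$$\dim f(Y^{(m)})\geq\Bigl(\frac1d-\frac{m-1}{n}\Bigr)\dim f(Y).$$
\end{proposition}

\begin{proof}
We may assume that $f\neq 0$. Make the $W_i$ unitary, and give $V$ an inner product
adapted to $x$. Let $p_i\in\End(Y)$ be the projection onto $\CC x$ in the $i$-th
factor $V$. By Lemmas \ref{le:restrict} and \ref{le:adapted}, $\omega_f(p_i)=1/d$.
The $p_i$ commute, and the projection $Q$ onto $Y^{(m)}$ is the spectral projection of
$\sum_i p_i$ for the eigenvalues $\geq m$. Hence $\sum_i p_i\leq(m-1)1+nQ$, and
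$$n/d\leq m-1+n\,\omega_f(Q).$$
If $P$ is the projection onto $(\ker f)^\perp$, then $QPQ$ is a positive contraction
of rank $\dim f(Y^{(m)})$. Therefore $\omega_f(Q)\leq\dim f(Y^{(m)})/\dim f(Y)$.
\end{proof}

An ideal of a comodule algebra is called {\it costable} if it is a subcomodule.

\begin{theorem}\label{th:semiprime}
{\bf (Maschke's Theorem for comodule algebras)}\\
Let $A$ be an $H$-comodule algebra.\\
1) Suppose that $x\in A$ satisfies $(AxA)^m=0$. If $V$ is the subcomodule generated
by $x$, and $d=\dim V$, then
$$(AVA)^{d(m-1)+1}=0.$$
2) If $A$ has no nonzero nilpotent costable ideal, then $A$ is semiprime.\\
3) The prime radical of $A$ is costable.\\
4) If $A/B$ is $H$-Galois and $B$ is semiprime, then $A$ is semiprime.
\end{theorem}

\begin{proof}
1) Assume that $x\neq 0$, and put $n=d(m-1)+1$. The ideal $(AVA)^n$ is the sum of
the spaces $W_0VW_1\cdots VW_n$, where the $W_i$ run through the finite dimensional
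subcomodules of $A$. Apply Proposition \ref{pr:count} to the multiplication map $f$.
We have $f(Y^{(m)})\subset(AxA)^m=0$ and $1/d>(m-1)/n$, so $f=0$.\\
2) follows from 1), because $AVA$ is costable and contains $x$.\\
3) Let $N$ be the prime radical, and $N_0$ the largest costable ideal contained in
$N$. A costable ideal that is nilpotent modulo $N_0$ lies in $N$, and hence in
$N_0$. By 2), $A/N_0$ is semiprime, so $N=N_0$.\\
4) By Lemma \ref{le:meet}, a nonzero nilpotent costable ideal of $A$ would meet $B$ in a
nonzero nilpotent ideal. Now apply 2).
\end{proof}

\begin{example}\label{ex:sharp}\rm
The exponent in 1) is optimal for all $d\geq 1$ and $m\geq 2$. Let $H$ be the algebra
of functions on the cyclic group of order $d$, and let this group permute the
variables of
$$A=\CC[t_1,\ldots,t_d]/(t_1^m,\ldots,t_d^m)$$
cyclically. For $x=t_1$, the space $V$ is spanned by the $t_i$, and
$(t_1\cdots t_d)^{m-1}$ is a nonzero element of $(AVA)^{d(m-1)}$.
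\end{example}

\subsection{Central elements}\label{se:3.2}
A finite conjugacy class in a group generates a subgroup of polynomial growth. By
Dietzmann's Lemma, this subgroup is finite if the class consists of torsion
elements. The next Theorem will serve as a substitute for these facts.

\begin{theorem}\label{th:central}
Let $z\neq 0$ be a central element of an $H$-comodule algebra $A$. Let $V$ be the
subcomodule generated by $z$, and $F_n=\CC 1+V+\cdots+V^n$.\\
1) $\dim F_n$ is bounded by a polynomial in $n$.\\
2) If $z$ is algebraic over $\CC$, then $V$ generates a finite dimensional
subalgebra of $A$.
\end{theorem}

\begin{proof}
Put $d=\dim V$. We use Proposition \ref{pr:count} with $x=z$ and $Y=V^{\ot n}$. As $z$
is central, multiplication maps $Y^{(m)}$ onto $z^mV^{n-m}$.\\
1) Take $m=\lceil n/(2d)\rceil$. Then
$$\dim V^n\leq 2d\,\dim V^{n-m},\qquad n-m\leq\Bigl(1-\frac{1}{2d}\Bigr)n.$$
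After at most $1+2d\log n$ such steps we reach $V^0=\CC 1$. Hence
$\dim V^n\leq 2d\,n^{2d\log(2d)}$ for all $n\geq 1$.\\
2) If $z$ has degree $m$, then $z^m\in F_{m-1}$. So the colinear surjection
$V^{\ot n}\to F_n/F_{n-1}$ vanishes on $Y^{(m)}$. It follows that $F_n=F_{n-1}$ for
all $n>d(m-1)$.
\end{proof}

\begin{corollary}\label{co:central}
1) Every central idempotent of $H$ lies in a finite dimensional Hopf subalgebra.\\
2) Let $c$ be a central element of $H$ that is positive in $M$, with
$\varepsilon(c)=0$. Then the spectral projection $1_{[0,\delta]}(c)\in M$ is nonzero
for every $\delta>0$.
\end{corollary}

\begin{proof}
The Hopf $*$-algebra $H^{\rm cop}\ot H$ satisfies our standing assumptions, with
integral $\varphi\ot\varphi$. It coacts on the algebra $H$ by
$a\mapsto\sum a_{(2)}\ot a_{(1)}\ot a_{(3)}$, and the subcomodules are the
subcoalgebras. We apply Theorem \ref{th:central} to this coaction.\\
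1) A central idempotent lies in a finite dimensional subbialgebra, and a finite
dimensional subbialgebra of a Hopf algebra is a Hopf subalgebra.\\
2) If the projection is zero, then $c\neq 0$, and $b=1-c/\|c\|$ satisfies $\|b\|<1$.
The element $b^n$ lies in a subcoalgebra $F_n$ whose dimension is polynomially
bounded. By Lemma \ref{le:counit},
$$1=\varepsilon(b^n)\leq(\dim F_n)^{1/2}\|b^n\|_2\leq(\dim F_n)^{1/2}\|b\|^n.$$
This is impossible for large $n$.
\end{proof}

\subsection{The adjoint action}\label{se:3.3}
The adjoint action is given by $a\trr b=\sum a_{(1)}bS(a_{(2)})$. It extends to a
representation $\pi$ of $H$ by bounded operators on $L^2$. This is a
$*$-representation, because $\varphi$ is a trace and $S(a)^*=S(a^*)$. Together with
$\Delta$, it makes $H$ into a Yetter-Drinfel'd module:
\begin{equation}\label{eq:YD}
\Delta(a\trr b)=\sum a_{(1)}b_{(1)}S(a_{(3)})\ot a_{(2)}\trr b_{(2)}.
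\end{equation}
A {\it normal coideal subalgebra} is a subalgebra of $H$ that is a left coideal and
is stable under the adjoint action. We put
$$K=\{b\in H~|~\dim(H\trr b)<\infty\}.$$
$K$ is a left coideal (see \cite{KLNY}). Indeed, (\ref{eq:YD}) implies that
$$\sum b_{(1)}\ot a\trr b_{(2)}=
\sum S(a_{(1)})(a_{(2)}\trr b)_{(1)}a_{(3)}\ot(a_{(2)}\trr b)_{(2)},$$
so the left coideal generated by a finite dimensional $\trr$-stable subspace is again
finite dimensional and $\trr$-stable. Thus $H=K\oplus K^\perp$, and both summands are
$\trr$-stable left coideals.

We first show that completion does not create new finite dimensional
subrepresentations in $K^\perp$.

\begin{lemma}\label{le:YD}
Every finite dimensional $\pi(H)$-stable subspace of $L^2$ is orthogonal to
$K^\perp$.
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto the subspace. It commutes with $\pi(H)$. Let
$w_\lambda$ be the unitary (\ref{eq:w}) for the left coideal $C_\lambda$. The direct
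sum $w$ of the $w_\lambda$ is a unitary operator on $L^2\ot L^2$, with first leg in
$M$, and $w(c\ot b)=\sum b_{(1)}c\ot b_{(2)}$. From (\ref{eq:YD}) we obtain
$$\Bigl(\sum a_{(1)}\ot\pi(a_{(2)})\Bigr)w=w\Bigl(\sum a_{(2)}\ot\pi(a_{(1)})\Bigr).$$
So $R=w(1\ot Q)w^*$ commutes with $\sum a_{(1)}\ot\pi(a_{(2)})$ for every $a\in H$.
Consider the positive operator $\tilde Q=(\varphi\ot\id)(R)$. Since $\varphi$ is a
trace and $S^2=\id$,
\begin{eqnarray*}
\pi(a)\tilde Q&=&\sum(\varphi\ot\id)\Bigl((S(a_{(1)})\ot 1)(a_{(2)}\ot\pi(a_{(3)}))R\Bigr)\\
&=&\sum(\varphi\ot\id)\Bigl(R\,\bigl(a_{(2)}S(a_{(1)})\ot\pi(a_{(3)})\bigr)\Bigr)
=\tilde Q\pi(a).
\end{eqnarray*}
Let $Q_{\lambda\mu}:\ C_\mu\to C_\lambda$ be the blocks of $Q$. The blocks of
$\tilde Q$ are
$$\tilde Q_{\lambda\mu}=(\varphi\ot\id)\bigl(w_\lambda(1\ot Q_{\lambda\mu})w_\mu^*\bigr).$$
In leg notation, $(\Delta\ot\id)(w_\lambda)=(w_\lambda)_{23}(w_\lambda)_{13}$. The
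invariance of $\varphi$ therefore gives
$w_\lambda(1\ot\tilde Q_{\lambda\mu})w_\mu^*=1\ot\tilde Q_{\lambda\mu}$. So
$\tilde Q_{\lambda\mu}$ is left colinear, and it vanishes for $\lambda\neq\mu$.
Moreover $\Tr(\tilde Q_{\lambda\lambda})=\Tr(Q_{\lambda\lambda})$, and hence
$\Tr(\tilde Q)=\Tr(Q)<\infty$.

Consequently, an eigenspace of $\tilde Q$ for a nonzero eigenvalue lies in the sum of
finitely many $C_\lambda$. It is $\pi(H)$-stable, so it is contained in $K$. It
follows that $\tilde Q$ vanishes on $K^\perp$. For $b\in K^\perp$ we find
$$\|(1\ot Q)w^*(1\ot b)\|^2=\lan\tilde Qb,b\ran=0.$$
The vector $w^*(1\ot b)$ lies in the algebraic tensor product $H\ot H$, and
$\varepsilon\ot\id$ sends it to $b$. Therefore $Qb=0$.
\end{proof}

\begin{remark}\rm
Under our assumptions, $\gamma(a)(b)=\varphi(aS(b))1$ defines a total quantum
$H$-integral in the sense of \cite{CIMZ}. The passage from $Q$ to $\tilde Q$ is a
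Hilbert space version of the averaging in their Maschke Theorem for
Yetter-Drinfel'd modules.
\end{remark}

The next Lemma is the usual deduction of weak mixing from the absence of finite
dimensional subrepresentations. For weak mixing in the setting of quantum groups,
see \cite{Vi}.

\begin{lemma}\label{le:mixing}
Let $b_1,\ldots,b_r\in K^\perp$, $c_1,\ldots,c_s\in H$ and $\eta>0$. There is a simple
unitary comodule $W$, with matrix coefficients $u_{ij}$, such that
$$\frac{1}{\dim W}\sum_{i,j,k,l}|\lan u_{ij}\trr b_k,c_l\ran|^2<\eta.$$
\end{lemma}

\begin{proof}
We may assume that $c_l\in K^\perp$. Let ${\cal S}$ be the Hilbert space of
Hilbert-Schmidt operators on the closure of $K^\perp$. For a nonzero finite
dimensional unitary comodule $W$, put $U_W=(\id\ot\pi)(u_W)$, and define
$$\Phi_W(R)=\frac{1}{\dim W}\sum_{i,j}\pi(u_{ij})R\pi(u_{ij})^*\qquad(R\in{\cal S}).$$
Give $\End(W)$ the inner product coming from the normalized trace. Then
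$R\mapsto U_W(1\ot R)U_W^*$ is an isometry from ${\cal S}$ to $\End(W)\ot{\cal S}$,
and $1\ot\Phi_W(R)$ is the projection of $U_W(1\ot R)U_W^*$ onto $1\ot{\cal S}$. So
$\Phi_W$ is a contraction, and $\Phi_W(R)=R$ implies that $1\ot R$ commutes with
$U_W$. Furthermore $\Phi_V\Phi_W=\Phi_{V\ot W}$ is a convex combination of maps
$\Phi_{W'}$ with $W'$ simple.

Let $R=\sum_k\lan\cdot,b_k\ran b_k$. The closed convex hull of the $\Phi_W(R)$, with
$W$ simple, is stable under all $\Phi_V$. Its unique element $R_0$ of smallest norm
is therefore fixed by all $\Phi_V$. Thus $R_0$ is a positive compact operator
commuting with $\pi(H)$, and $R_0=0$ by Lemma \ref{le:YD}. The expression in the
statement is the value at $\Phi_W(R)$ of the continuous linear functional
$T\mapsto\sum_l\lan Tc_l,c_l\ran$. Hence it cannot be $\geq\eta$ for all simple $W$.
\end{proof}

\begin{lemma}\label{le:correlation}
Let $Y$ and $V$ be finite dimensional unitary comodules, and $\eta>0$. Let
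$s\in\End(V)$ be such that $\alpha(s)\in\End(V)\ot K^\perp$. Then there is a simple
unitary comodule $W$ such that
$$|\omega(T\ot 1\ot s)|\leq\eta\|T\|$$
for all $T\in\End(Y)$ and all invariant states $\omega$ on $\End(Y\ot W\ot V)$.
\end{lemma}

\begin{proof}
Write $\alpha(s)=\sum_r s_r\ot b_r$ with $b_r\in K^\perp$, and
$u_Y=\sum_k T_k\ot y_k$. For a simple unitary comodule $W$ with coefficients $u_{ij}$
we have
$$u_W(1\ot b)u_W^*=\sum_{i,j}E_{ij}\ot(u_{ij}\trr b)\qquad(b\in H).$$
Now $\alpha(T\ot 1\ot s)=u_Y\,T\,u_W\alpha(s)u_W^*\,u_Y^*$. Applying $\omega\ot\varphi$
and using (\ref{eq:inv}), we obtain
$$\omega(T\ot 1\ot s)=\sum_{r,k,l}\omega(T_kTT_l^*\ot B_{rkl}\ot s_r),$$
where
$$B_{rkl}=\sum_{i,j}\lan u_{ij}\trr b_r,\,y_k^*y_l\ran E_{ij}\in\End(W).$$
The restriction of $\omega$ to $\End(W)$ is the normalized trace. By the
Cauchy-Schwarz inequality, each term has absolute value at most
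$$\|T\|\,\|T_k\|\,\|T_l\|\,\|s_r\|
\Bigl(\frac{1}{\dim W}\sum_{i,j}|\lan u_{ij}\trr b_r,y_k^*y_l\ran|^2\Bigr)^{1/2}.$$
The finitely many elements $T_k$, $y_k$, $s_r$, $b_r$ do not depend on $W$, so the
result follows from Lemma \ref{le:mixing}.
\end{proof}

We now turn to $K$. On this part of $H$, the counit can be approximated in norm by
central summands of the regular representation.

\begin{lemma}\label{le:near}
Let $k_1,\ldots,k_r\in K$ and $\eta>0$. There is a nonzero central projection $e\in M$
such that $\|(k_i-\varepsilon(k_i)1)e\|\leq\eta$ for all $i$.
\end{lemma}

\begin{proof}
The elements $k_i-\varepsilon(k_i)1$ lie in a finite dimensional $\trr$-stable subspace
of $\ker\varepsilon$. Let $x_j$ be an orthonormal basis of this subspace, and put
$$\theta_{ij}(a)=\sum\lan a_{(1)}\trr x_j,x_i\ran a_{(2)}.$$
Then $ax_j=\sum(a_{(1)}\trr x_j)a_{(2)}=\sum_i x_i\theta_{ij}(a)$. Since $\pi$ is a
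$*$-representation, $\theta_{ij}(a^*)=\theta_{ji}(a)^*$, and taking adjoints gives
$x_i^*a=\sum_j\theta_{ij}(a)x_j^*$. For $c=\sum_j x_jx_j^*$ it follows that
$$ac=\sum_{i,j}x_i\theta_{ij}(a)x_j^*=ca.$$
So $c$ is central and positive, and $\varepsilon(c)=0$. By Corollary \ref{co:central},
$e=1_{[0,\delta]}(c)$ is a nonzero central projection of $M$ for every $\delta>0$.
We have $\|x_je\|^2\leq\|ce\|\leq\delta$, so it suffices to take $\delta$ small.
\end{proof}

Our last Lemma expresses the principle that an open subgroup of a compact group has
finite index. See \cite{KKS} for the theory of open quantum subgroups.

\begin{lemma}\label{le:open}
Assume that $\CC 1$ is the only finite dimensional normal coideal subalgebra of $H$.
Let $V$ be a finite dimensional unitary comodule, $p\in\End(V)$ a projection, and
$e\in M$ a nonzero central projection. If
$$((1-p)\ot 1)\,u_V\,(p\ot e)=0,$$
then $p(V)$ is a subcomodule.
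\end{lemma}

\begin{proof}
Since $e$ is central, $L=\{a\in H~|~ae=\varepsilon(a)e\}$ is a $\trr$-stable
subalgebra. Let $L_0$ be the largest left coideal contained in $L$. The spaces
$\CC 1$, $L_0L_0$ and, by (\ref{eq:YD}), $H\trr L_0$ are left coideals contained in $L$.
So $L_0$ is a normal coideal subalgebra. For $a\in L_0$ we have
$$|\varepsilon(a)|^2\varphi(e)=\|ae\|_2^2\leq\|a\|_2^2.$$
By Lemma \ref{le:counit}, every finite dimensional left coideal in $L_0$ has dimension
at most $1/\varphi(e)$. Hence $L_0$ is finite dimensional, and $L_0=\CC 1$.

The hypothesis on $p$ implies that the projection $\alpha(p)(1\ot e)$ is dominated by
$p\ot e$. The faithful trace $\Tr\ot\varphi$ takes the same value on both, so they
are equal. As $(\id\ot\varepsilon)\alpha(p)=p$, the matrix entries of $\alpha(p)$ lie in
$L$. They span a left coideal, because
$(\id\ot\Delta)\alpha(p)=(\alpha\ot\id)\alpha(p)$. So they are scalars, and
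$\alpha(p)=p\ot 1$. This means that $p$ is colinear.
\end{proof}

\subsection{Prime extensions}\label{se:3.4}
We can now prove our main result.

\begin{theorem}\label{th:prime}
{\bf (Connell's Theorem for Hopf-Galois extensions)}\\
Let $H$ be the Hopf algebra of a compact quantum group of Kac type. The following
statements are equivalent:\\
1) every $H$-Galois extension of a prime algebra is prime;\\
2) $H$ is prime;\\
3) the only central idempotents of $H$ are $0$ and $1$;\\
4) the only finite dimensional normal coideal subalgebra of $H$ is $\CC 1$.
\end{theorem}

\begin{proof}
$1)\Rightarrow 2)$ holds because $H/\CC$ is $H$-Galois, and $2)\Rightarrow 3)$ is
clear.

$3)\Rightarrow 4)$ Let $L$ be a finite dimensional normal coideal subalgebra, and
$t=t_L$. For $a\in H$ and $y\in L$ we have
$$\lan y,a\trr t\ran=\lan a^*\trr y,t\ran=\varepsilon(a^*)\varepsilon(y),$$
so $a\trr t=\varepsilon(a)t$. Hence $t$ is central, and in particular it is a normal
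operator. It is algebraic, so its spectral projections are polynomials in $t$. By 3),
$t$ is a scalar. From $\lan 1,t\ran=1$ we get $t=1$, and $\dim L=1$ by
Lemma \ref{le:counit}.

$4)\Rightarrow 1)$ Let $A/B$ be $H$-Galois with $B$ prime, and suppose that $xAy=0$
for some nonzero $x,y\in A$. Let $V$ and $V'$ be the subcomodules generated by $x$
and $y$, with inner products adapted to these elements. Let $p\in\End(V)$ and
$q\in\End(V')$ be the projections onto $\CC x$ and $\CC y$. We will construct a proper
subcomodule of $V$ containing $x$, which is absurd.

Let $\kappa:\ H\to K$ be the projection along $K^\perp$. It is left colinear, so
$\kappa=(\id\ot\varepsilon\kappa)\Delta$. Put $q'=(\id\ot\varepsilon\kappa)\alpha(q)$ and
$s=q-q'$. Then $\alpha(q')=(\id\ot\kappa)\alpha(q)$, and therefore
$$\alpha(q')\in\End(V')\ot K,\qquad \alpha(s)\in\End(V')\ot K^\perp.$$

a) {\it An infinite tensor product.} We construct unitary comodules $Y_n$ and
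nonzero colinear maps $f_n:\ Y_n\to A$. Let $Y_0=V$, and let $f_0$ be the inclusion.
Given $Y_{n-1}$ and $f_{n-1}$, Lemma \ref{le:correlation} provides a simple unitary
comodule $W_n$ such that
\begin{equation}\label{eq:small}
|\omega(T\ot 1\ot s)|\leq\|T\|/n
\end{equation}
for all $T\in\End(Y_{n-1})$ and all invariant states $\omega$ on $\End(Y_n)$, where
$$Y_n=Y_{n-1}\ot W_n\ot V'.$$
By Lemma \ref{le:full}, there is a colinear map $g_n:\ W_n\to A$ such that
$$f_n(v\ot w\ot v')=f_{n-1}(v)g_n(w)v'$$
defines a nonzero colinear map on $Y_n$.

Let ${\cal A}$ be the union of the algebras $\End(Y_n)$ under the embeddings
$T\mapsto T\ot 1\ot 1$. The coactions $\alpha$ are compatible, and give a coaction on
${\cal A}$. We view $p$ as an element of $\End(Y_0)\subset{\cal A}$. Let
$q_n,q'_n,s_n\in\End(Y_n)$ be the operators $q,q',s$ acting on the last factor.

By a diagonal argument, a subsequence of the states $\omega_{f_n}$ converges
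pointwise to a state $\omega$ on ${\cal A}$. Its restriction to every $\End(Y_n)$ is
invariant, by Lemma \ref{le:restrict}. For $m\geq n$, the map $f_m$ vanishes on the
image of the projection $pq_n$, because $xAy=0$. Together with Lemma
\ref{le:adapted}, this gives
\begin{equation}\label{eq:pq}
\omega(pq_n)=0,\qquad \omega(q_n)=1/\dim V'\qquad(n\geq 1).
\end{equation}

b) {\it A central operator.} Let ${\cal H}$ be the GNS Hilbert space of $\omega$, with
cyclic vector $\Omega$, and let ${\cal M}$ be the von Neumann algebra generated by
${\cal A}$ on ${\cal H}$. By (\ref{eq:inv}), the formula
$$U(T\Omega\ot\xi)=\alpha(T)(\Omega\ot\xi)\qquad(T\in{\cal A},\ \xi\in L^2)$$
defines an isometry $U$ of ${\cal H}\ot L^2$. It is unitary, since
$T\ot 1=\sum\alpha(T_{<0>})(1\ot S(T_{<1>}))$. We have $\alpha(T)=U(T\ot 1)U^*$ for
$T\in{\cal A}$. This formula extends $\alpha$ to a normal $*$-homomorphism from
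${\cal M}$ to the von Neumann tensor product ${\cal M}\,\bar{\ot}\,M$.

Let $X$ be the limit of the $q_n$ along a free ultrafilter, in the weak operator
topology. Then $0\leq X\leq 1$. Since $q_n$ commutes with $\End(Y_m)$ for $n>m$, the
operator $X$ is central in ${\cal M}$. From (\ref{eq:pq}) we obtain
\begin{equation}\label{eq:X}
Xp\,\Omega=0,\qquad X\neq 0.
\end{equation}
For $T,T'\in\End(Y_m)$ and $n>m$, (\ref{eq:small}) gives
$$|\lan s_nT\Omega,T'\Omega\ran|=|\omega(T'^*Ts_n)|\leq\|T'^*T\|/n.$$
So the bounded sequence $s_n$ tends weakly to zero, and $X$ is also the limit of the
$q'_n$ along the ultrafilter.

c) {\it For every $\eta>0$ there is a nonzero central projection $e\in M$ with}
\begin{equation}\label{eq:close}
\|(\alpha(X)-X\ot 1)(1\ot e)\|\leq\eta.
\end{equation}
Indeed, $\alpha(q')\in\End(V')\ot K$ and $(\id\ot\varepsilon)\alpha(q')=q'$. By
Lemma \ref{le:near} we can choose $e$ such that
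$\|(\alpha(q')-q'\ot 1)(1\ot e)\|\leq\eta$. The unitary $u=u_{Y_{n-1}\ot W_n}$ commutes
with $q'_n\ot 1$ and with $1\ot e$. Hence
$$(\alpha(q'_n)-q'_n\ot 1)(1\ot e)=u\,\bigl((\alpha(q')-q'\ot 1)(1\ot e)\bigr)\,u^*,$$
where the middle factor acts on the last copy of $V'$ and on $L^2$. So the left hand
side has norm at most $\eta$ for all $n$. Passing to the weak limit, we find
(\ref{eq:close}).

d) {\it A proper subcomodule.} For $0\leq t<\|X\|$, consider the nonzero central
projection $P_t=1_{(t,\infty)}(X)$ of ${\cal M}$. As $\Omega$ is cyclic,
$P_t\Omega\neq 0$. Define $D_t\in\End(V)$ by
$$\Tr(D_tT)=\lan TP_t\Omega,P_t\Omega\ran\qquad(T\in\End(V)).$$
The $D_t$ are positive and nonzero, and they decrease with $t$. Their kernels $V_t$
form an increasing family of proper subspaces of $V$. By (\ref{eq:X}) we have
$pP_t\Omega=P_tp\,\Omega=0$, so every $V_t$ contains $x$.

Fix $t$ such that $\dim V_t$ is maximal, and $\eta>0$ such that $t'=t+\eta<\|X\|$. Then
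$V_{t'}=V_t$. Let $p'$ be the projection onto $V_t$, and take $e$ as in
(\ref{eq:close}). The selfadjoint operators $\alpha(X)$, $X\ot 1$ and $1\ot e$ commute,
because the last two are central in ${\cal M}\,\bar{\ot}\,M$. By (\ref{eq:close}) and
the functional calculus,
\begin{equation}\label{eq:dom}
P_{t'}\ot e\leq 1_{(t,\infty)}(\alpha(X))=\alpha(P_t).
\end{equation}
From $\Tr(D_tp')=0$ we get $P_tp'\Omega=0$. We view $e$ as a vector in $L^2$, and apply
$U$ to $P_tp'\Omega\ot e$. Since $U$ fixes $\Omega\ot e$, the result is
$$\alpha(P_t)\alpha(p')(\Omega\ot e)=0.$$
Multiplying by the central projection $P_{t'}\ot e$ and using (\ref{eq:dom}), we
obtain $\alpha(p')(P_{t'}\Omega\ot e)=0$. Therefore
$$(\Tr\ot\varphi)\bigl((D_{t'}\ot 1)\,u_V(p'\ot e)u_V^*\bigr)=0.$$
The trace is faithful, so $(D_{t'}^{1/2}\ot 1)u_V(p'\ot e)=0$. The support of $D_{t'}$
is $1-p'$, and hence
$$((1-p')\ot 1)\,u_V\,(p'\ot e)=0.$$
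By Lemma \ref{le:open}, $V_t$ is a subcomodule of $V$. It is proper and contains $x$.
This contradiction shows that $A$ is prime.
\end{proof}

\section{Applications and examples}\label{se:4}
\subsection{Crossed products and Hopf algebra quotients}\label{se:4.1}
A crossed product $B\#_\sigma H$ with invertible cocycle $\sigma$ is an $H$-Galois
extension of $B$, see \cite[Chapters 7 and 8]{Mo}. Theorems \ref{th:semiprime} and
\ref{th:prime} therefore have the following consequence. Neither the action nor the
cocycle has to be compatible with an involution.

\begin{corollary}\label{co:crossed}
Let $B\#_\sigma H$ be a crossed product with invertible cocycle.\\
1) If $B$ is semiprime, then $B\#_\sigma H$ is semiprime.\\
2) If $B$ and $H$ are prime, then $B\#_\sigma H$ is prime.
\end{corollary}

In the same way, all $H$-Galois objects are semiprime, and they are all prime if $H$
is prime. The next Corollary applies to Hopf algebras that need not be cosemisimple.

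\begin{corollary}\label{co:quotient}
Let $L\to H$ be a surjective map of Hopf algebras, and $B=L^{{\rm co}H}$. If $B$ is
semiprime, then $L$ is semiprime. If $B$ and $H$ are prime, then $L$ is prime.
\end{corollary}

\begin{proof}
If $h\in H$ is the image of $b\in L$, then
$a\ot h=\can(\sum aS(b_{(1)})\ot b_{(2)})$. So $\can$ is surjective, and this is all
that our proofs require.
\end{proof}

\begin{corollary}\label{co:ideals}
Let $A/B$ be $H$-Galois, and $I$ a costable ideal of $A$. If $I\cap B$ is a semiprime
ideal of $B$, then $I$ is semiprime. If $I\cap B$ and $H$ are prime, then $I$ is prime.
\end{corollary}

\begin{proof}
The map $\can$ for $A/I$ is surjective. Since $H$ is cosemisimple, the algebra of
coinvariants of $A/I$ is $B/(I\cap B)$.
\end{proof}

\subsection{Connected quantum groups}\label{se:4.2}
Following Wang \cite{Wa}, a compact quantum group is called {\it connected} if its Hopf
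algebra has no finite dimensional Hopf $*$-subalgebra other than $\CC 1$. Observe that
Hopf subalgebras are automatically closed under $*$, since $u_{ij}^*=S(u_{ji})$. A
compact quantum group whose Hopf algebra is a domain is connected
\cite[Proposition 4.6]{DPR}. In the opposite direction, Corollary \ref{co:central} and
Theorem \ref{th:prime} give the following.

\begin{corollary}\label{co:connected}
The Hopf algebra $H$ of a connected compact quantum group of Kac type is prime, and
so is every $H$-Galois extension of a prime algebra.
\end{corollary}

\begin{example}\rm
For $N\geq 4$, the quantum permutation group $S_N^+$ is of Kac type and has the fusion
rules of $SO(3)$, see \cite{Ba}. Hence it is connected, and Corollary
\ref{co:connected} applies. Its Hopf algebra is generated by nontrivial idempotents, so
``prime'' cannot be replaced by ``domain''. On the other hand, connectedness is not
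necessary: the group algebra of the infinite dihedral group is prime.
\end{example}

\subsection{Graded algebras}\label{se:4.3}
Let $H=\CC\Gamma$ be a group algebra. Its finite dimensional normal coideal
subalgebras are the group algebras of the finite normal subgroups of $\Gamma$, and
$H$-Galois extensions are strongly graded algebras. So Theorems \ref{th:semiprime} and
\ref{th:prime} contain, for complex algebras, the results of \cite{Co}, \cite{MP} and
\cite{Pa} quoted in the Introduction. Passman's primeness criterion has been extended
to nearly epsilon-strongly graded rings in \cite{LLOW}. For semiprimeness in
characteristic zero, no condition on the grading is needed.

\begin{corollary}\label{co:graded}
Let $R$ be a $\mathbb{Q}$-algebra graded by an arbitrary group. If $x\in R$ has $d$
nonzero homogeneous components and $(RxR)^m=0$, then the ideal $I$ generated by these
components satisfies $I^{d(m-1)+1}=0$. The prime radical of $R$ is a graded ideal.
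\end{corollary}

\begin{proof}
For the first statement, apply part 1) of Theorem \ref{th:semiprime} to
$R\ot_{\mathbb{Q}}\CC$. The second one follows from the first, as in the proof of
parts 2) and 3).
\end{proof}

\subsection{The role of the hypotheses}\label{se:4.4}
The existence of a normalized integral alone does not suffice for our results.

\begin{example}\rm
Let ${\cal O}$ be the coordinate superalgebra of the connected supergroup with Lie
superalgebra ${\rm osp}(1|2)$, and let $L={\cal O}\#\CC[\mathbb{Z}/2]$ be its
bosonization. The finite dimensional representations of ${\rm osp}(1|2)$ are completely
reducible \cite{DH}, so $L$ is a cosemisimple Hopf algebra. The odd part of ${\cal O}$
generates a nonzero nilpotent ideal of $L$. Thus $L/\CC$ is an $L$-Galois extension of a
field that is not semiprime.
\end{example}

For finite dimensional $H$, part 1) of Corollary \ref{co:crossed} is the case of Kac
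algebras in the question of Cohen and Fishman. Our arguments use both the positivity of
$\varphi$ and the identity $S^2=\id$. They do not decide whether the Theorems hold for
compact quantum groups that are not of Kac type, or for involutory cosemisimple Hopf
algebras without a compact $*$-structure.

\begin{thebibliography}{99}
\bibitem{An} N. Andruskiewitsch, On infinite-dimensional Hopf algebras,
arXiv:2308.13120.
\bibitem{Ba} T. Banica, Symmetries of a generic coaction, {\sl Math. Ann.} {\bf 314}
(1999), 763--780.
\bibitem{BP} J. Bergen and D. S. Passman, Delta methods in enveloping rings,
{\sl J. Algebra} {\bf 133} (1990), 277--312.
\bibitem{CIMZ} S. Caenepeel, B. Ion, G. Militaru and S. Zhu, Separable functors for the
category of Doi-Hopf modules. Applications, {\sl Adv. Math.} {\bf 145} (1999), 239--290.
\bibitem{CF} M. Cohen and D. Fishman, Hopf algebra actions, {\sl J. Algebra} {\bf 100}
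(1986), 363--379.
\bibitem{CM} M. Cohen and S. Montgomery, Group-graded rings, smash products, and group
actions, {\sl Trans. Amer. Math. Soc.} {\bf 282} (1984), 237--258.
\bibitem{Co} I. G. Connell, On the group ring, {\sl Canad. J. Math.} {\bf 15} (1963),
650--685.
\bibitem{DPR} A. D'Andrea, C. Pinzari and S. Rossi, Connectedness and irreducibility of
compact quantum groups, arXiv:1909.02064.
\bibitem{DK} M. S. Dijkhuizen and T. H. Koornwinder, CQG algebras: a direct algebraic
approach to compact quantum groups, {\sl Lett. Math. Phys.} {\bf 32} (1994), 315--330.
\bibitem{DH} D. \v{Z}. Djokovi\'c and G. Hochschild, Semisimplicity of 2-graded Lie
algebras II, {\sl Illinois J. Math.} {\bf 20} (1976), 134--143.
\bibitem{FM} J. W. Fisher and S. Montgomery, Semiprime skew group rings,
{\sl J. Algebra} {\bf 52} (1978), 241--247.
\bibitem{KKS} M. Kalantar, P. Kasprzak and A. Skalski, Open quantum subgroups of locally
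compact quantum groups, {\sl Adv. Math.} {\bf 303} (2016), 322--359.
\bibitem{KLNY} S. Kolb, M. Lorenz, B. Nguyen and R. Yammine, On the adjoint
representation of a Hopf algebra, {\sl Proc. Edinb. Math. Soc.} {\bf 63} (2020),
1092--1099.
\bibitem{LLOW} D. L\"annstr\"om, P. Lundstr\"om, J. \"Oinert and S. Wagner, Prime group
graded rings with applications to partial crossed products and Leavitt path algebras,
arXiv:2105.09224.
\bibitem{Li} V. Linchenko, Nilpotent subsets of Hopf module algebras, in ``Groups,
Rings, Lie and Hopf Algebras'', Kluwer, Dordrecht, 2003, 121--127.
\bibitem{LM} V. Linchenko and S. Montgomery, Semiprime smash products and $H$-stable
prime radicals for PI-algebras, {\sl Proc. Amer. Math. Soc.} {\bf 135} (2007),
3091--3098.
\bibitem{Lo} C. Lomp, On the semiprime smash product question, arXiv:1401.1049.
\bibitem{Mo} S. Montgomery, ``Hopf algebras and their actions on rings'', American
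Mathematical Society, Providence, 1993.
\bibitem{MP} S. Montgomery and D. S. Passman, Crossed products over prime rings,
{\sl Israel J. Math.} {\bf 31} (1978), 224--256.
\bibitem{NT} S. Neshveyev and L. Tuset, ``Compact quantum groups and their
representation categories'', Soci\'et\'e Math\'ematique de France, Paris, 2013.
\bibitem{Pa} D. S. Passman, Infinite crossed products and group-graded rings,
{\sl Trans. Amer. Math. Soc.} {\bf 284} (1984), 707--727.
\bibitem{SV} S. Skryabin and F. Van Oystaeyen, The Goldie theorem for $H$-module
algebras, {\sl J. Algebra} {\bf 305} (2006), 292--320.
\bibitem{To} B. Totaro, Tensor products of semistables are semistable, in ``Geometry and
Analysis on Complex Manifolds'', World Scientific, 1994, 242--250.
\bibitem{Vi} A. Viselter, Weak mixing for locally compact quantum groups,
{\sl Ergodic Theory Dynam. Systems} {\bf 37} (2017), 1657--1680.
\bibitem{Wa} S. Wang, Simple compact quantum groups I, {\sl J. Funct. Anal.} {\bf 256}
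(2009), 3313--3341.
\bibitem{Ya} R. Yammine, On actions of connected Hopf algebras, arXiv:2004.11996.
\end{thebibliography}

\end{document}
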